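# An elementary proof of existence and convergence for the inverse Monge–Ampère flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Collins, Hisamoto and Takahashi on the inverse Monge–Ampère flow: long-time existence, convergence to a Kähler–Einstein metric when one exists, and convergence to the optimal destabilizer on toric Fano manifolds. Convergence to the Kähler–Einstein metric is obtained in $C^\infty$, without applying automorphisms. The proof uses no pluripotential theory, no $L^\infty$ estimate for Monge–Ampère equations, no geodesics of Kähler metrics, and no coercivity theorem.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, with $\lambda\omega\in2\pi c_1(X)$ and $\lambda=\pm1$. Let $\mathcal H$ be the set of smooth real functions $\varphi$ with $\omega_\varphi=\omega+i\partial\bar\partial\varphi>0$, and put $\mu_\varphi=\omega_\varphi^n/\int_X\omega^n$. The Ricci potential $\rho_\varphi$ is defined by
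$$\operatorname{Ric}(\omega_\varphi)=\lambda\omega_\varphi+i\partial\bar\partial\rho_\varphi,\qquad \int e^{\rho_\varphi}\mu_\varphi=1 .$$
Write $\sigma=e^{\rho_\varphi}$ and $R(\varphi)=\int(\sigma-1)^2\mu_\varphi$. The inverse Monge–Ampère flow is
$$\dot\varphi=1-\sigma. \tag{1}$$
Its fixed points are the Kähler–Einstein potentials.

**Theorem 1.** *Let $\psi\in\mathcal H$.*

*(a) The solution $\varphi_t$ of (1) with initial value $\psi$ exists for all $t\ge0$.*

*(b) Suppose that $\lambda=-1$, or that $\lambda=1$ and $X$ admits a Kähler–Einstein metric. Then $\varphi_t$ converges in $C^\infty$ to a Kähler–Einstein potential.*

This contains Theorems 1.2 and 1.3 of [CHT], since smooth convergence implies convergence in $L^p$, in the strong topology, and as currents. If $\lambda=-1$, or if $X$ has no holomorphic vector fields, the Kähler–Einstein metric is unique by Calabi and Bando–Mabuchi [BM]. Uniqueness identifies the limit in those cases but is not used in the proof.

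Now let $X$ be a toric Fano manifold with anticanonical polytope $P\subset\mathbb R^n$, so that $0\in\operatorname{int}P$. Integrals, inner products and norms on $P$ refer to Lebesgue measure normalized to mass one. Let $\ell$ be the affine function with $\langle h,\ell\rangle=h(0)$ for all affine $h$. Then $e=\ell-1$ is the extremal affine function. For $k$ affine and $f\in L^2(P)$ convex, put
$$D_k(f)=\langle f,k\rangle-f(0).$$
The polytope is *relatively Ding-semistable* if $D_\ell(f)\ge0$ for all rational piecewise linear convex $f$. Otherwise, the *optimal destabilizer* $d$ is the convex minimizer of $D_\ell(f)/\|f\|$, scaled so that $D_\ell(d)=-\|d\|^2$. Its existence and uniqueness, due to Yao [Y22], are reproved below.

**Theorem 2** ([CHT, Theorem 1.4]). *Start the flow at an $(S^1)^n$-invariant metric, and regard $\sigma_t$ as a function on $P$ through the moment map of $\omega_{\varphi_t}$. Then $\sigma_t-1$ converges in $L^2(P)$, to $e$ if $P$ is relatively Ding-semistable and to $d+e$ otherwise. Moreover,*
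$$\lim_{t\to\infty}R(\varphi_t)^{1/2}=\sup_{(\mathcal X,\mathcal L)}\frac{-D^{\rm NA}(\mathcal X,\mathcal L)}{\|(\mathcal X,\mathcal L)\|}, \tag{2}$$
*where $D^{\rm NA}$ is the Ding invariant and the supremum is over test configurations of nonzero $L^2$ norm.*

### Previous proofs

Collins, Hisamoto and Takahashi [CHT] treat the two signs of $\lambda$ separately. For $\lambda=1$, their proof of long-time existence uses finite energy classes, Skoda's theorem, Demailly–Kollár semicontinuity and Kołodziej's estimate. They obtain weak convergence from coercivity of the Ding functional and the variational theory of weak Kähler–Einstein metrics. In the presence of vector fields they also use Chen's geodesics and Berndtsson's convexity theorem.

Three recent papers improve on this.

* Chu, Darvas and Liu [CDL] streamline the existence proof, still using Skoda's and Kołodziej's theorems, and extend it to klt Fano varieties. They prove $L^1$ convergence using the CAT(0) geometry of the space $\mathcal E^2$.
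* Yao [Y26] proves smooth convergence, by the shortest previous argument I know. He takes long-time existence from [CHT]. He then uses the evolution variational inequality for the Mabuchi distance $d_2$ (hence Chen's and Berndtsson's theorems), Darvas's bound for $\sup\varphi$ in terms of $d_2$, uniform integrability on sets of bounded energy, a new lower bound for $\Delta\sigma$, and Kołodziej's estimate.
* Klemyatin [K26] proves smooth convergence with an exponential rate, also for twisted equations. His $C^0$ bound uses an Alexandrov–Bakelman–Pucci argument and a Moser–Trudinger inequality. We do not treat rates or twisting.

The proof of Theorem 2 in [CHT] uses Yao's structure theorem [Y22], Prékopa's theorem, and coercivity estimates for modified Ding functionals. Hisamoto [H23] proved (2) for all Fano manifolds by pluripotential methods; see also Xia [X].

### What is new

The statements are known, and the contribution is the proof. For Theorem 1, two elementary arguments replace all the tools just listed.

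1. **An upper bound for $\varphi$ gives all other bounds (§4).** The maximum principle gives $\omega_\varphi\le e^{C(1+M)}\omega$, where $M=\sup|\varphi|$. Testing the concavity of the conserved Monge–Ampère energy against one explicit function then gives $M\le M/2+C$. Since $\dot\varphi\le1$, long-time existence follows at once.
2. **If one orbit is bounded above, so is every orbit (§5).** The measure $\sigma\mu_{\varphi_t}$ is a Lipschitz function of the initial value, in total variation and uniformly in $t$. This carries an upper bound from a fixed point to any other orbit in finitely many steps. It also shows that the limit is unique.

The convergence in Theorem 2 is reduced to Jensen's inequality (§6).

## 2. Notation and standard facts

Put $\nu_0=e^{\rho_0}\mu_0$, where the subscript refers to the potential $0$, and define
$$L(\varphi)=-\frac1\lambda\log\int e^{-\lambda\varphi}\nu_0,\qquad \nu_\varphi=e^{-\lambda(\varphi-L(\varphi))}\nu_0,\qquad E(\varphi)=\int_0^1\!\!\int\varphi\,\mu_{s\varphi}\,ds .$$
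Then $\nu_\varphi=\sigma\mu_\varphi$ is a probability measure, and $1+R=\int\sigma^2\mu_\varphi$. Both $E(\varphi)$ and $L(\varphi)$ lie between $\min\varphi$ and $\max\varphi$.

We often drop the subscript $\varphi$. Write $\Delta w=\operatorname{tr}_{\omega_\varphi}i\partial\bar\partial w$ and $\bar w=\int w\,\nu$. The first variations in a direction $w$ are
$$\delta E=\int w\,\mu,\qquad \delta L=\bar w,\qquad \delta\mu=(\Delta w)\mu,\qquad \delta\nu=-\lambda(w-\bar w)\nu. \tag{3}$$
In particular $E$ is concave on line segments, since its second derivative there is $\int w\Delta w\,\mu\le0$. Along the flow, (3) gives
$$\dot E=0,\qquad \dot L=-R. \tag{4}$$

Theorem 1 uses only the following standard facts.

**(F1) Green's formula.** Since $\operatorname{tr}_\omega i\partial\bar\partial\varphi>-n$, there is a constant $C$ with $\int(\max\varphi-\varphi)\,\nu_0\le C$ for all $\varphi\in\mathcal H$.

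**(F2) The Aubin–Yau inequality** [Sz, Lemma 3.7]. There is $B\ge0$, depending only on $\omega$, such that
$$\Delta\log\operatorname{tr}_\omega\omega_\varphi\ge-B\operatorname{tr}_{\omega_\varphi}\omega-\frac{\operatorname{tr}_\omega\operatorname{Ric}(\omega_\varphi)}{\operatorname{tr}_\omega\omega_\varphi}.$$

**(F3) Futaki's Poincaré inequality** [F, §2.4]. For every smooth real $w$,
$$\lambda\int(w-\bar w)^2\nu\le\int|\bar\partial w|^2_{\omega_\varphi}\,\nu .$$
This is trivial for $\lambda=-1$. For $\lambda=1$ it follows from Bochner's formula: an eigenfunction $f$ of $\bar\partial^*\bar\partial$ on $L^2(\nu)$ with eigenvalue $\theta$ satisfies $(\theta-1)\int|\bar\partial f|^2\nu=\int|\bar\nabla\bar\nabla f|^2\nu\ge0$.

**(F4) Local theory.** Equation (1) has a unique smooth solution for a short time. On compact intervals of existence, the solution depends smoothly on parameters in the initial value.

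The nonlocal term $L$ causes no difficulty here. The substitution $u=\varphi-t$, $d\tau=e^{\lambda L(u)}dt$ turns (1) into the scalar strictly parabolic equation $\partial_\tau u=-e^{-\lambda u}\nu_0/\mu_u$.

**(F5) Evans–Krylov and Schauder estimates.** Suppose a solution on $[0,T)$, with $T\le\infty$, satisfies $|\varphi|\le C$ and $C^{-1}\omega\le\omega_\varphi\le C\omega$. Then it is bounded in every $C^k(X)$.

We recall how this reduces to the real theory. In a chart, write $\omega_\varphi=i\partial\bar\partial u$, where $u$ is $\varphi$ plus a fixed local potential. Then $\dot u=1-f/\det(u_{j\bar k})$, where $f$ is a constant multiple of the density of $\nu_\varphi$. The hypotheses bound $\dot\varphi$, $\dot L$ and $\nabla\varphi$, so $\log f$ is bounded and Lipschitz in $(x,t)$. As in [YW], replace the concave function $-1/\det$ by the infimum of its tangent planes over a compact set of positive matrices containing the values of $(u_{j\bar k})$. The equation becomes $\dot u=1+fG(D^2u)$, with $G$ concave and uniformly elliptic. The interior $C^{2+\alpha,1+\alpha/2}$ estimate for such equations [Kr, LW] applies. Differentiating in space and using Schauder estimates gives the higher bounds.

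## 3. The linearized flow

By (3), the linearization of (1) is
$$\dot w=\sigma\big(\Delta w+\lambda(w-\bar w)\big). \tag{5}$$
The following lemma is the analogue of Calabi and Chen's observation that the Calabi flow shortens curves [CC].

**Lemma 3.** *If $w$ solves (5), then $\int w^2\mu$ is nonincreasing in $t$. In particular, $R(\varphi_t)$ is nonincreasing.*

*Proof.* We have $\dot\mu=-(\Delta\sigma)\mu$ and $\sigma\mu=\nu$. Integrating by parts,
$$\begin{aligned}\frac d{dt}\int w^2\mu&=2\int w\big(\Delta w+\lambda(w-\bar w)\big)\nu-\int\Delta(w^2)\,\nu\\&=2\lambda\int(w-\bar w)^2\nu-2\int|\bar\partial w|^2\nu .\end{aligned}$$
This is nonpositive by (F3). For the last claim take $w=\dot\varphi=1-\sigma$. ∎

## 4. A priori estimates and long-time existence

The maximum principle arguments in the next lemma are known. The first is the Aubin–Yau argument, in the form used in [Y26, §4.3]. The second is Tso's quotient trick [T], used for this flow in [CDL, §3]. What matters here is that the exponent is linear in $M$.

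**Lemma 4.** *Let $\varphi$ solve (1) on $[0,T]$ with initial value $\psi$, and let $M=\max_{X\times[0,T]}|\varphi|$. Then*
$$e^{-C(1+M)}\omega\le\omega_\varphi\le e^{C(1+M)}\omega\quad\text{on }X\times[0,T],$$
*where $C$ depends only on $\omega$ and $\psi$.*

*Proof.* Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\omega_\varphi$ with respect to $\omega$. Put $\kappa_0=\sigma$ and $S=\sum_{j=0}^n\kappa_j^{-1}$. Since $\kappa_0\cdots\kappa_n=e^{\rho_0-\lambda(\varphi-L)}$, we have
$$|\log(\kappa_0\cdots\kappa_n)|\le2M+C,\qquad\text{and hence}\qquad\kappa_j\le S^ne^{2M+C}\quad(0\le j\le n). \tag{6}$$
By the first inequality, it suffices to bound every $\kappa_j$ from above by $e^{C(1+M)}$.

Let $\square=\sigma^{-1}\partial_t-\Delta$. If a function attains its maximum over $X\times[0,T]$ at a point with $t>0$, then $\square$ of that function is nonnegative there. We have
$$\square\varphi=S-n-1,\qquad\square\sigma=\lambda(\sigma-1-R)\le\sigma+C,\qquad\square\log\operatorname{tr}_\omega\omega_\varphi\le BS+1 .$$
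The first formula follows directly from (1). The second is (5) for $w=1-\sigma$, together with $R\le R(\psi)$. The third follows from (F2) and
$$\sigma^{-1}\partial_t\omega_\varphi=-\sigma^{-1}i\partial\bar\partial\sigma\le-i\partial\bar\partial\log\sigma=\lambda\omega_\varphi-\operatorname{Ric}(\omega_\varphi).$$

*Bound for $\kappa_1,\dots,\kappa_n$.* The function $Q=\log\operatorname{tr}_\omega\omega_\varphi-(B+1)\varphi$ satisfies $\square Q\le C-S$. At its maximum, either $t=0$ or $S\le C$. In both cases $Q\le C(1+M)$, using (6) in the second. Thus $\operatorname{tr}_\omega\omega_\varphi\le e^{C(1+M)}$ everywhere.

*Bound for $\kappa_0$.* Let $h=\varphi+M+1$, so that $1\le h\le2M+1$. Let $q$ be the maximum of $\sigma/h$, attained at a point $p$. If $t=0$ or $\sigma\le1$ at $p$, then $q\le C$. Otherwise we use that $\sigma-qh$ attains its maximum, zero, at $p$. At that point
$$\frac\sigma h\,(S-n-1)=q\,\square\varphi\le\square\sigma\le C\sigma .$$
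So $S(p)\le C(1+M)$, and (6) gives $q\le\sigma(p)\le e^{C(1+M)}$. In all cases $\sigma\le qh\le e^{C(1+M)}$ everywhere. ∎

The next lemma does not involve the flow. It is a quantitative form, for smooth potentials, of the fact that finite energy excludes logarithmic poles [GZ]. The idea of feeding an exponential second-order estimate back into the $C^0$ estimate goes back to Yau [Yau].

**Lemma 5.** *For each $\delta>0$ there is $C_\delta$, depending only on $\delta$ and $\omega$, with the following property. If $\varphi\in\mathcal H$ and $\omega_\varphi\le e^N\omega$ with $N\ge0$, then*
$$\max\varphi-\min\varphi\le\delta N+C_\delta\big(1+\max\varphi-E(\varphi)\big).$$

*Proof.* We may assume $\max\varphi=0$. Choose a coordinate ball $\{|z|<2\}$ centred at a minimum point of $\varphi$. By compactness of $X$, we can arrange that $\omega$ is comparable to the Euclidean metric there, with uniform constants. Below, $c$ and $C$ are positive constants depending only on $\omega$, and $dV$ is Euclidean volume.

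Put $r=e^{-N/2}\le1$. The Euclidean Laplacian of $\varphi$ is at most $Cr^{-2}$, so $\varphi-Cr^{-2}|z|^2$ is superharmonic. Hence, on the ball $B_r=\{|z|<r\}$,
$$\frac1{\operatorname{vol}B_r}\int_{B_r}\varphi\,dV\le\min\varphi+C. \tag{7}$$

Fix a cutoff function $0\le\chi\le1$, equal to $1$ on $B_1$ and compactly supported in $B_2$. Put
$$q=|z|^2+r^2,\qquad v=\varepsilon\chi\log q .$$
The eigenvalues of the complex Hessian of $\log q$ are $q^{-1}$, with multiplicity $n-1$, and $r^2q^{-2}$. They are positive and at most $|z|^{-2}$, and their product is $r^2q^{-n-1}$. Outside $B_1$, the function $\chi\log q$ is nonnegative and bounded in $C^2$ independently of $r$. So $v\in\mathcal H$ for $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1$ depends only on $\omega$. Expanding $\omega_v^n$ gives
$$\mu_v\ge c\,\varepsilon^nr^{-2n}\,dV\ \text{ on }B_r,\qquad\mu_v\le C\big(|z|^{2-2n}+\varepsilon^nr^2q^{-n-1}\big)dV\ \text{ on }B_1. \tag{8}$$

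Since $\varphi\le0$, the first bound in (8) and (7) give
$$\int\varphi\,\mu_v\le c\,\varepsilon^n\min\varphi+C .$$
Next, $-v\le0$ outside $B_1$, and $-v\le\varepsilon\min(-\log|z|^2,N)$ on $B_1$. The function $|z|^{2-2n}\log|z|^2$ is integrable on $B_1$. By scaling, $\int_{\mathbb C^n}r^2q^{-n-1}dV$ is a finite constant independent of $r$. The second bound in (8) therefore gives
$$-\int v\,\mu_v\le C+C\varepsilon^{n+1}N .$$
Finally, $E(v)\le\max v\le C$. By concavity of $E$,
$$E(\varphi)\le E(v)+\int(\varphi-v)\,\mu_v\le C+C\varepsilon^{n+1}N+c\,\varepsilon^n\min\varphi .$$
Since $E(\varphi)\le0$, this yields $-\min\varphi\le C\varepsilon N+C\varepsilon^{-n}(1-E(\varphi))$. Choose $\varepsilon$ with $C\varepsilon\le\delta$. ∎

**Proposition 6.** *If a solution of (1) is bounded above on $X\times[0,T)$, where $T\le\infty$, then $\{\varphi_t:t<T\}$ is relatively compact in $\mathcal H$ for the $C^\infty$ topology.*

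*Proof.* Suppose $\varphi\le K$. Fix $T'<T$ and let $M=\max_{X\times[0,T']}|\varphi|$. By (4), the number $E(\psi)=E(\varphi_t)$ lies between $\min\varphi_t$ and $\max\varphi_t$. Lemmas 4 and 5 therefore give
$$M\le|E(\psi)|+\delta C(1+M)+C_\delta\big(1+K-E(\psi)\big).$$
Taking $\delta=1/(2C)$ bounds $M$ independently of $T'$. Lemma 4 now shows that $\omega_{\varphi_t}$ is uniformly equivalent to $\omega$. Apply (F5) and the Arzelà–Ascoli theorem. ∎

**Proof of Theorem 1(a).** Suppose the maximal existence time $T$ is finite. Since $\dot\varphi\le1$, we have $\varphi\le\max\psi+T$. By Proposition 6, $\dot\varphi$ is bounded in every $C^k$, and $\varphi_t$ converges smoothly to an element of $\mathcal H$ as $t\to T$. By (F4) the flow continues past $T$, a contradiction. ∎

## 5. Convergence

Write $\Phi_t\psi$ for the solution with initial value $\psi$.

**Lemma 7.** *Let $\psi_s=(1-s)\psi_0+s\psi_1$ be a segment in $\mathcal H$, and put*
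$$\eta(\psi_0,\psi_1)=\|\psi_1-\psi_0\|_{C^0}\,\max_{0\le s\le1}\big(1+R(\psi_s)\big)^{1/2}.$$
*Then for all $t\ge0$,*
$$|L(\Phi_t\psi_1)-L(\Phi_t\psi_0)|\le\eta,\qquad\int\big|\nu_{\Phi_t\psi_1}-\nu_{\Phi_t\psi_0}\big|\le2\eta .$$

*Proof.* The function $w=\partial_s\Phi_t\psi_s$ solves (5), with initial value $\psi_1-\psi_0$. By the Cauchy–Schwarz inequality,
$$\int|w|\,\nu=\int|w|\,\sigma\mu\le\Big(\int w^2\mu\Big)^{1/2}(1+R)^{1/2}.$$
By Lemma 3, both factors on the right are nonincreasing in $t$. Hence $\int|w|\,\nu\le\eta$. Now (3) gives $|\partial_sL|\le\eta$ and $\int|\partial_s\nu|\le2\eta$. Integrate in $s$. ∎

Call $\psi$ *good* if $\Phi_t\psi$ is bounded above on $X\times[0,\infty)$.

**Proof of Theorem 1(b).**

*Step 1. If $\psi$ is good, the flow converges.* By Proposition 6, the orbit $\varphi_t=\Phi_t\psi$ is relatively compact in $\mathcal H$. So $L(\varphi_t)$ is bounded, and $\int_0^\infty R\,dt<\infty$ by (4). Hence there are times $t_k\to\infty$ such that $\varphi_{t_k}$ converges smoothly to some $\varphi_\infty\in\mathcal H$ with $R(\varphi_\infty)=0$. This limit is a Kähler–Einstein potential, so it is fixed by the flow.

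Smooth convergence gives $\eta(\varphi_\infty,\varphi_{t_k})\to0$. Lemma 7, applied to these pairs, controls all times $t\ge t_k$. It shows that $L(\varphi_t)\to L(\varphi_\infty)$ and $\nu_{\varphi_t}\to\nu_{\varphi_\infty}$ as $t\to\infty$. The pair $(L(\varphi),\nu_\varphi)$ determines $\varphi$. Thus $\varphi_\infty$ is the only limit point of the orbit as $t\to\infty$, and $\varphi_t\to\varphi_\infty$ in $C^\infty$.

*Step 2. If $\lambda=-1$, every $\psi$ is good.* By (F1), Jensen's inequality and (4),
$$\max\varphi_t-C\le\int\varphi_t\,\nu_0\le\log\int e^{\varphi_t}\nu_0=L(\varphi_t)\le L(\psi).$$

*Step 3. If $\lambda=1$, $\psi_0$ is good and $\eta(\psi_0,\psi_1)\le\frac12$, then $\psi_1$ is good.* By Proposition 6, there is a constant $A$ with $\nu_{\Phi_t\psi_0}\le A\nu_0$ for all $t$. Fix $t$ and put $f=\Phi_t\psi_1-L(\Phi_t\psi_1)$. Then $\max f\ge0$ and $\nu_{\Phi_t\psi_1}=e^{-f}\nu_0$.

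By Lemma 7, the measure $\pi=\min(\nu_{\Phi_t\psi_0},\nu_{\Phi_t\psi_1})$ has mass at least $\frac12$. It satisfies both $\pi\le A\nu_0$ and $\pi\le e^{-f}\nu_0$. Writing $f_+=\max(f,0)$ and using (F1),
$$\begin{aligned}\tfrac12\max f&\le\int(\max f-f)\,\pi+\int f\,\pi\\&\le A\int(\max f-f)\,\nu_0+\int f_+e^{-f}\nu_0\ \le\ AC+1 .\end{aligned}$$
Since $L$ decreases along the flow, $\Phi_t\psi_1\le L(\psi_1)+2(AC+1)$ for all $t$.

*Step 4. Conclusion for $\lambda=1$.* A Kähler–Einstein potential $\psi_{KE}$ is a fixed point, so it is good. Given $\psi$, divide the segment from $\psi_{KE}$ to $\psi$ into $m>2\eta(\psi_{KE},\psi)$ equal parts. Each part has $\eta\le\frac12$. Applying Step 3 $m$ times shows that $\psi$ is good, and Step 1 finishes the proof. ∎

Tian and Zhu [TZ] also deform the initial value, in their work on the Kähler–Ricci flow. Here the admissible step size does not depend on the bound $A$, so no closedness argument is needed.

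## 6. The toric case

Take the initial metric as $\omega$, so that $\psi=0$. By uniqueness, the flow stays invariant.

We use the standard toric dictionary [D]. On the open orbit put $\xi_j=\log|z_j|^2$, and identify invariant measures with measures on $\mathbb R^n$. Write $\nu_0=e^{-F_0}d\xi$ and $F_t=F_0+\varphi_t$. Then $F_t$ is a convex potential for $\omega_{\varphi_t}$, and it differs from the support function of $P$ by a bounded function. The moment map $\nabla F_t:\mathbb R^n\to\operatorname{int}P$ is a diffeomorphism that carries $\mu_{\varphi_t}$ to normalized Lebesgue measure. In particular $\|\sigma_t\|^2=1+R(\varphi_t)$.

The Legendre transform $u_t$ of $F_t-t$ is bounded and convex on $\operatorname{int}P$. Equations (1) and (4) become
$$u_t=u_0+\int_0^t\sigma_\tau\,d\tau,\qquad\log\int_{\mathbb R^n}e^{t-F_t}d\xi=t-L(\varphi_t)=\int_0^t\|\sigma_\tau\|^2d\tau. \tag{9}$$

Let $\mathcal B$ be the set of probability densities in $L^2(P)$ with barycentre $0$. Then $\sigma_t\in\mathcal B$, because
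$$\int_Px\,\sigma_t=e^{L(\varphi_t)}\int_{\mathbb R^n}\nabla F_t\,e^{-F_t}d\xi=0 .$$
As in [Y22, CHT], the limit will be the element of $\mathcal B$ of least norm.

**Proof of Theorem 2.**

*Step 1. The element of least norm.* On the finite-dimensional space of affine functions, consider the $C^1$ function $W(a)=\frac12\|a_+\|^2-a(0)$. Since $0\in\operatorname{int}P$, there is $c>0$ with $\|a_+\|\ge c\|a\|$ whenever $a(0)\ge0$. Hence the nonempty set $\{W\le0\}$ is compact, and $W$ has a minimizer $a$.

Put $b=a_+$. The vanishing of the derivative of $W$ says that $\langle h,b\rangle=h(0)$ for all affine $h$. Thus $b\in\mathcal B$. Taking $h=a$ gives $\|b\|^2=a(0)=b(0)$. For any $\beta\in\mathcal B$ we have $\langle\beta,b\rangle\ge\langle\beta,a\rangle=a(0)=\|b\|^2$, and therefore
$$\|\beta-b\|^2\le\|\beta\|^2-\|b\|^2. \tag{10}$$

*Step 2. $\sigma_t\to b$ in $L^2(P)$.* By Lemma 3, $\|\sigma_t\|$ decreases to a limit $\gamma\ge1$. By (10), it suffices to show that $\gamma\le\|b\|$.

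The matrix $\big(\int_Px_ix_j\,b\big)$ is positive definite. So for each $y\in\mathbb R^n$ there is a linear function $h_y$, depending linearly on $y$, with $\int_Px\,h_yb=y$. Given $0<\varepsilon<1$, choose $r>0$ such that $y\in\operatorname{int}P$ and $\max_P|h_y|\le\varepsilon$ whenever $|y|\le r$. For such $y$, the function $(1+h_y)b$ is a probability density with barycentre $y$. Jensen's inequality and (9) give
$$u_t(y)\le\langle u_t,(1+h_y)b\rangle\le\sup u_0+(1+\varepsilon)\|b\|\int_0^t\|\sigma_\tau\|\,d\tau=:A_t .$$
By Legendre duality,
$$F_t(\xi)-t\ge\max_{|y|\le r}\big(y\cdot\xi-u_t(y)\big)\ge r|\xi|-A_t .$$
Inserting this in the second identity of (9), we get
$$\int_0^t\|\sigma_\tau\|^2d\tau\le C_\varepsilon+(1+\varepsilon)\|b\|\int_0^t\|\sigma_\tau\|\,d\tau .$$
Divide by $t$ and let $t\to\infty$ to obtain $\gamma^2\le(1+\varepsilon)\|b\|\gamma$. Letting $\varepsilon\to0$ gives $\gamma\le\|b\|$.

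*Step 3. Identification of the limit.* Let $k$ be affine and $f\in L^2(P)$ convex. Jensen's inequality $f(0)\le\langle f,b\rangle$ gives
$$-D_k(f)\le\langle f,b-k\rangle\le\|f\|\,\|b-k\|. \tag{11}$$
Both inequalities are equalities for the convex function $f=b-k$, because $b(0)=\|b\|^2$ and $k(0)=\langle k,b\rangle$. This function is a maximum of two affine functions, so it is a uniform limit of rational piecewise linear convex functions.

Take $k=\ell$. If $b=\ell$, then $P$ is relatively Ding-semistable by (11), and $\sigma_t-1\to\ell-1=e$.

If $b\ne\ell$, then $D_\ell(b-\ell)=-\|b-\ell\|^2<0$, so $P$ is relatively Ding-unstable. By the equality case of Cauchy–Schwarz in (11), the minimizers of $D_\ell(f)/\|f\|$ are exactly the positive multiples of $b-\ell$. Hence $d=b-\ell$, and $\sigma_t-1\to b-1=d+e$.

*Step 4. Formula (2).* By Step 2, $R(\varphi_t)^{1/2}\to\|b-1\|$. To express this in terms of test configurations, we use the same two earlier results as [CHT].

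* A rational piecewise linear convex function $f$ defines a test configuration with Ding invariant $D_1(f)$ and norm $\|f-\int_Pf\|$ [D, Y22].
* Every test configuration satisfies $-D^{\rm NA}(\mathcal X,\mathcal L)\le R(\varphi)^{1/2}\,\|(\mathcal X,\mathcal L)\|$ for every $\varphi\in\mathcal H$ [H16].

By the second result, the supremum in (2) is at most $\|b-1\|$. If $b\ne1$, approximate $b-1$ uniformly by rational piecewise linear convex functions. Since $\int_P(b-1)=0$ and $D_1(b-1)=-\|b-1\|^2$, the first result shows that the supremum equals $\|b-1\|$. If $b=1$, any nonzero rational linear function gives the value $0=\|b-1\|$. ∎
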